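# SHARP FALSE DISCOVERY RATE BOUNDS AND OPTIMAL TWO-STEP MULTIPLE TESTING PROCEDURES UNDER POSITIVE DEPENDENCE

Claude

*Autonomous unpublished manuscript*

A two-step procedure counts the $p$-values above a fixed $\lambda$ and uses the count to relax its critical values. Sarkar's modified Bonferroni and Šidák procedures and Storey's step-up procedure are of this kind, and they control the false discovery rate (FDR) at $\alpha$ under independence. First, we extend these results to positive dependence. The best bound valid for all numbers of tests is $\alpha+\lambda(1-\alpha)$ for the modified Šidák procedure, and $\alpha(1-\lambda)+\lambda\pi$ for Storey's, where $\pi\ge\alpha$ is the proportion of true null hypotheses. Second, we find the largest Benjamini–Hochberg (BH) level that any procedure can guarantee from the count while keeping the FDR below $\alpha$ under positive regression dependence. One new procedure attains this level in finite samples. Another always contains the BH rejections, and attains the level asymptotically when the distribution of the $p$-values is concave. Two natural strengthenings are shown to be impossible. The upper bounds have analogs for the false nondiscovery rate (FNR).

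**1. Introduction.** Suppose that $n$ null hypotheses are tested, of which $n_0\ge1$ are true, and put $\pi=n_0/n$. If $R$ hypotheses are rejected and $V$ of these are true, the false discovery proportion is $Q=V/\max(R,1)$ and the FDR is $E(Q)$. The procedure of Benjamini and Hochberg [1] at level $\gamma$, written BH$(\gamma)$, has FDR at most $\pi\gamma$ when the $p$-values are independent or positive regression dependent on the subset of true nulls (PRDS) [3]. Much effort has gone into recovering the factor $\pi$ from the data.

Storey [15] and Storey, Taylor and Siegmund [16] estimated $n_0$ from the number $K$ of $p$-values exceeding $\lambda$. Sarkar [13] used the same count to modify the Bonferroni and Šidák procedures. His Theorem 2 yields FDR control for these modifications when the statistics are independent with monotone likelihood ratio (MLR), and his simulations show that control can fail for equicorrelated normals. Related procedures for independent tests appear in [2, 6], and failures under dependence are discussed in [2, 5, 11].

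Less is known about adapting to $\pi$ under dependence. Guo and Sarkar [9] and Heesen and Janssen [11] assume independent blocks, and Fithian and Lei [7] need to know the form of the dependence. The procedures of Blanchard and Roquain [4, 5] are valid under PRDS but give up a constant fraction of the level; see also [10]. Solari and Goeman [14] replaced $n$ by $n-1$ in BH. The closest work is Goeman's closed BH procedure [8], a uniform improvement of BH under PRDS built on the e-closure principle [17]. Ramdas [12] gives another improvement based on that principle. To our knowledge, neither the worst-case FDR of the procedures in [13, 15] nor the limit to adaptation under PRDS has been determined.

This article addresses both questions. Theorems 1 and 2 remove independence from the results of [13, 16] at the cost of an additive term, which is best possible for Storey's procedure and for the modified Šidák procedure. Theorems 3 and 4 give procedures with no such cost. They are based on BH$(\alpha/\hat\pi)$, where $\hat\pi$ is the smaller root of
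$$\hat\pi\,(1-\lambda\hat\pi/\alpha)=K/n .$$
Theorem 5 shows that no procedure of any form can guarantee a higher level. The gain over BH can be arbitrarily close to the ideal factor $1/\pi$, whereas that of closed BH is asymptotically at most 2.

As in [8, 17], our proofs bound $Q$ pointwise by a statistic that depends on the unknown set of true nulls and has known expectation bound. The new ingredient is to combine several thresholds, with weights that depend on $n_0$.

Section 2 describes the dependence conditions. Section 3 treats the existing procedures and Section 4 the optimal ones. Section 5 concerns the FNR, and Section 6 gives a numerical comparison. Proofs are in Section 7 and final remarks in Section 8.

**2. Positively dependent families of distributions.** Let $\mathbf p=(p_1,\dots,p_n)$ be the $p$-values, with ordered values $p_{(1)}\le\dots\le p_{(n)}$. Let $J_0$ and $J_1$ index the true and false null hypotheses. Monotonicity in $\mathbf p$ is always coordinatewise.

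DEFINITION 1. The vector $\mathbf p$ is PRDS if, for each $i\in J_0$, we have $P\{p_i\le t\}\le t$ for all $t$, and $P\{\mathbf p\in D\mid p_i\le t\}$ is nondecreasing in $t$ for every increasing set $D$.

The original condition of [3] conditions on $p_i=t$ and implies this one; see [4].

EXAMPLE 1 (Mixtures of independent MLR families). We test $\theta_i\le\theta_{i0}$ against $\theta_i>\theta_{i0}$. Given a real random variable $Y=y$, the statistics $X_i$ are independent with densities $f_{i\theta_i}(x,y)$. These have MLR in $\theta_i$ for each $y$ and are stochastically increasing in $y$ for each $\theta_i$. At $\theta_{i0}$ they all equal one density $f_0(x,y)$, which has MLR in $y$. Put $p_i=1-F_0(X_i)$, where $F_0$ is the unconditional c.d.f. at $\theta_{i0}$.

If $\theta_i=\theta_{i0}$, then $Y$ given $X_i=x$ is stochastically increasing in $x$, so index $i$ satisfies Definition 1. Constant $Y$ gives the setting of Theorem 2 of [13]. The equicorrelated normals simulated there are also included.

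EXAMPLE 2 (A two-state configuration). Let $0<w<1$, and let the false-null $p$-values be $0$. With probability $w$ the true-null $p$-values are i.i.d. uniform on $(0,w)$, and otherwise they are i.i.d. uniform on $(w,1)$. Each is then uniform on $(0,1)$, and $\mathbf p$ is PRDS in the original sense. When $n_0=n$ this is a case of Example 1.

**3. Results on FDR for the existing two-step procedures.** Fix $\alpha,\lambda\in(0,1)$ and write
$$K=\#\{i:p_i>\lambda\},\qquad M=n-K,\qquad \alpha'=\alpha(1-\lambda),$$
$$V(t)=\#\{i\in J_0:p_i\le t\},\qquad e(t)=V(t)/t,\qquad e(0)=0.$$
We need two lemmas. The first is due to Blanchard and Roquain ([4], Lemma 3.2).

LEMMA 1. *Let $U=U(\mathbf p)\ge0$ be nonincreasing. If index $i$ satisfies Definition 1, then $E\{I(p_i\le U)/U\}\le1$, the ratio being $0$ when $U=0$. Hence $E\{e(U)\}\le n_0$ under PRDS.*

LEMMA 2. *If every hypothesis with $p_i\le\lambda$ is rejected, then*
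$$Q\,(1-K/n_0)\le V(\lambda)/n. \tag{3.1}$$

The modified Bonferroni procedure of [13] rejects when $p_i\le\min\{\lambda,\alpha'/(K+1)\}$. By Storey's procedure we mean the step-up procedure with critical values $\alpha'j/(K+1)$, $j=1,\dots,n$. The version in [16] truncates these values at $\lambda$.

THEOREM 1. *Let $\mathbf p$ be PRDS.*

(a) *Suppose that a procedure rejects when $p_i\le T$, where $T$ is nonincreasing in $\mathbf p$ and $T\le\alpha'\max(R,1)/(K+1)$. Then*
$$\mathrm{FDR}\le\frac{n_0}{n_0+1}\{\alpha+\lambda(1-\alpha)\}. \tag{3.2}$$
*This covers the modified Bonferroni procedure and both versions of Storey's.*

(b) *Storey's procedure satisfies*
$$\mathrm{FDR}\le\alpha(1-\lambda)+\lambda\pi. \tag{3.3}$$
*If $n\to\infty$ and $n_0/n\to\pi\in[\alpha,1]$, the supremum of its FDR over PRDS distributions tends to the right-hand side.*

The modified Šidák procedure of [13] rejects when $p_i\le t(K)$, where $t(n)=0$ and, for $k<n$,
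$$t(k)=\lambda\{1-(1-g_k)^{1/(n-k)}\},\qquad g_k=\min\Big\{1,\frac{\alpha'(n-k)}{\lambda(k+1)}\Big\}. \tag{3.4}$$
Its threshold is too large for Theorem 1(a) to apply, but the same bound holds.

THEOREM 2. *In the model of Example 1, the modified Šidák procedure satisfies (3.2). The supremum of its FDR over these models tends to $\alpha+\lambda(1-\alpha)$ as $n\to\infty$.*

For the values $\alpha=0.05$ and $\lambda=1/2$ used in [13], the worst case is thus $0.525$. For $\lambda<\alpha$, using $\alpha'=\alpha-\lambda$ instead restores control at $\alpha$ in both theorems.

Both proofs of (3.2) go through the inequality
$$E\{(K+1)Q\}\le n_0\alpha'. \tag{3.5}$$
Since $K+V(\lambda)\ge n_0$, this gives
$$(n_0+1)\,\mathrm{FDR}\le n_0\alpha'+E\{QV(\lambda)\}, \tag{3.6}$$
and (3.2) follows from $Q\le1$. Bounding the covariance of $Q$ and $V(\lambda)$ instead gives
$$\mathrm{FDR}\le\alpha+\frac{\mathrm{sd}\{V(\lambda)\}}{2n_0(1-\lambda)},$$
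so the excess over $\alpha$ vanishes asymptotically under weak dependence.

**4. Results on optimal two-step procedures.** Now let $0<\lambda<\alpha$ and $\ell=\lambda/\alpha$. Define
$$\pi^*(\kappa)=\begin{cases}\dfrac{2\kappa}{1+\sqrt{1-4\ell\kappa}},&0\le\kappa\le1-\ell,\\[2mm] 1,&\kappa>1-\ell,\end{cases}\qquad\qquad\hat\pi=\pi^*(K/n). \tag{4.1}$$
The function $\pi^*$ is nondecreasing and at most 1. On the first range it is the smaller root of $x(1-\ell x)=\kappa$. We call $\{K\le n(1-\ell)\}$ the *adaptive event*. On it $\lambda\le\alpha M/n$, so BH$(\alpha)$ rejects every $p_i\le\lambda$. We read $1/0$ as $\infty$.

For $\ell\le1/2$, the function $1/\pi^*$ already occurs in the two-stage procedure of Blanchard and Roquain [5]. They apply it to the proportion of hypotheses not rejected by BH$(\lambda)$, and their FDR bound with these constants is $2\alpha$.

PROCEDURE I. On the adaptive event, apply BH$(\alpha/\hat\pi)$. Otherwise, apply the step-up procedure with critical values $\min(\alpha j/n,\lambda)$.

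THEOREM 3. *Under PRDS, Procedure I has $\mathrm{FDR}\le\alpha$ for every $n$ and every $\lambda\in(0,\alpha)$.*

Off the adaptive event, Procedure I can lose BH rejections that lie above $\lambda$. The next procedure never does. Let $R_0$ be the number of rejections of BH$(\alpha)$.

PROCEDURE II. If $R_0=0$, reject nothing and set $T=0$. Otherwise put
$$\pi_j=\min\Big\{1,\max\Big(\hat\pi,\frac n{R_0}-\frac nj\Big)\Big\},\qquad c_j=\min\Big\{1,\frac{\alpha j}{n\pi_j}\Big\},\qquad T=\max\{c_j:p_{(j)}\le c_j\}.$$
Let $R$ be the largest $j$ with $p_{(j)}\le c_j=T$, and reject the hypotheses with the $R$ smallest $p$-values.

THEOREM 4. *Let $\lambda\in(0,\alpha)$.*

(a) *Procedure II always rejects everything that BH$(\alpha)$ rejects, and under PRDS it has $\mathrm{FDR}\le\alpha$ for every $n$.*

(b) *Suppose that the empirical c.d.f. of $\mathbf p$ converges pointwise in probability to a concave $F$. Assume that $F(t)<1$ for $t<1$, that $F(\lambda)\ne\ell$, and that $\pi^*(1-F(\lambda))>\alpha$. Then Procedure II coincides with BH$(\alpha/\hat\pi)$ with probability tending to one.*

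The next theorem shows that little more can be asked. Say that a procedure *contains* BH$(\gamma)$ at $\mathbf p$ if it rejects everything that BH$(\gamma)$ rejects there.

THEOREM 5. *Consider a sequence of procedures of any form, one for each $n$, with $\mathrm{FDR}\le\alpha$ under every PRDS distribution.*

(a) *Let $\kappa,\gamma\in(0,1]$. If the procedures contain BH$(\gamma)$ whenever $K\le\kappa n$, then $\gamma\le\alpha/\pi^*(\kappa)$. If $\lambda\ge\alpha$, the same hypothesis forces $\gamma\le\alpha$.*

(b) *If $\lambda<\alpha/2$, they cannot contain BH$(\alpha/\hat\pi)$ at every $\mathbf p$.*

(c) *If $\lambda$ is small enough, they cannot contain BH$(\alpha/\hat\pi)$ on the adaptive event for both of the tuning values $\lambda$ and $\lambda^2$.*

Procedure I attains the bound in (a) simultaneously for all $\kappa\le1-\ell$, and BH attains it for the other $\kappa$. Thus $\alpha/\pi^*(\kappa)$ is exactly the best level that can be guaranteed from the count. Part (b) shows that, for $\lambda<\alpha/2$, no procedure combines the finite-sample guarantees of Procedures I and II. Part (c) shows that none is optimal for all $\lambda$ at once.

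**5. Results on FNR.** The FNR is the expected proportion of false null hypotheses among those accepted. It is the FDR of the reflected problem, in which $J_0$ and $J_1$ are interchanged, an acceptance counts as a discovery, and $p_i$ is replaced by $F_0(X_i)$. Hence the upper bounds of Theorems 1, 3 and 4 apply to the FNR whenever the reflected $p$-values are PRDS on $J_1$.

Example 1 is preserved when the signs of $X_i$, $Y$ and $\theta_i$ are reversed. The proof of Theorem 2 uses only weak inequalities between $\theta_i$ and $\theta_{i0}$. We therefore have the following, with $n_1=n-n_0$.

COROLLARY 1. *In the model of Example 1, the modified Šidák FNR procedure of [13, (4.6)], with level $\beta$ and cut point $\tau$, satisfies*
$$\mathrm{FNR}\le\frac{n_1}{n_1+1}\{\beta+(1-\beta)F_0(\tau)\}.$$

**6. A numerical comparison.** We first bound the gain of closed BH, using the notation of [8] for its integer horizons $r_{k,s}$. Let $d=n-s\ge2$. The horizons start with $r_{k,s}=k$ for $k\le d+1$. If $r_{k-1,s}=k-1$ and $k\ge d+2$, constraint (3) of [8] gives $r_{k,s}\le d(k-1)/(d-1)$, which is below $k+1$ for $k\le2d-2$. So $r_{k,s}=k$ for all $k\le2d-2$.

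Taking $d=\lceil r/2\rceil+1$ in (4) and (5) of [8] then shows, for $n\ge4$, that closed BH makes $r\ge1$ rejections only if
$$p_{(r)}\le\frac{\alpha r}{n-1-\lceil r/2\rceil}. \tag{6.1}$$

Table 1 gives the limit of $np_{(R)}/(\alpha R)$, the factor by which a procedure raises the BH level. The false-null $p$-values are $0$ and the others are i.i.d. uniform. The entries are computed from (4.1) and (6.1), not simulated.

TABLE 1
*Limiting gain over the BH level, $\alpha=0.05$*

| | $\pi=0.8$ | $\pi=0.5$ | $\pi=0.2$ | $\pi=0.1$ |
|---|---|---|---|---|
| Closed BH (upper bound) | 1.12 | 1.35 | 1.69 | 1.83 |
| Procedures I and II, $\lambda=\alpha/10$ | 1.15 | 1.90 | 4.92 | 9.95 |
| Procedures I and II, $\lambda=\alpha/100$ | 1.24 | 1.99 | 4.99 | 9.99 |
| BH with $\pi$ known | 1.25 | 2.00 | 5.00 | 10.00 |

This configuration favors small $\lambda$. With weaker signals, fewer false-null $p$-values fall below a small $\lambda$, and the gain is smaller.

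**7. Proofs.** We ignore the null event that $p_i=0$ for some $i\in J_0$.

PROOF OF LEMMA 2. We may assume $K<n_0$. Let $d$ be the number of false nulls with $p_i>\lambda$. Then $n_0-K=V(\lambda)-d$. At least $n-n_0-d$ false nulls are rejected, so $Q\le n_0/(n-d)$. Hence
$$Q\,\frac{n_0-K}{n_0}\le\frac{V(\lambda)-d}{n-d}\le\frac{V(\lambda)}n. \qquad\square$$

PROOF OF THEOREM 1. (a) The condition on $T$ gives $(K+1)Q\le\alpha'e(T)$. Lemma 1 yields (3.5), and hence (3.2).

(b) Here $T=\alpha'R/(K+1)$ is nonincreasing and $\alpha'e(T)=(K+1)Q$. By Lemma 1 it suffices to prove
$$Q\le\frac{\alpha'}{n_0}\,e(T)+\frac\lambda n\,e(T\wedge\lambda). \tag{7.1}$$
If $T\ge\lambda$, this follows from Lemma 2.

If $T<\lambda$, then $\lambda(K+1)>\alpha'M$. Otherwise $p_{(M)}\le\lambda\le\alpha'M/(K+1)$, which would give $R\ge M$ and $T\ge\lambda$. Thus $(\alpha'+\lambda)(K+1)>\alpha'n$, and the right-hand side of (7.1) is at least
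$$\frac{\alpha'+\lambda}{n}\,e(T)=\frac{(\alpha'+\lambda)(K+1)}{\alpha'n}\,Q\ge Q.$$

For sharpness, take Example 2 with $\lambda<w<\lambda+\alpha'/\pi$. In the first state $K/n\to\pi(1-\lambda/w)$, so the largest critical value tends to $\alpha'w/\{\pi(w-\lambda)\}>w$. All hypotheses are then rejected with probability tending to one, and $\liminf\mathrm{FDR}\ge\pi w$. Let $w\uparrow\lambda+\alpha'/\pi$. $\square$

PROOF OF THEOREM 2. We prove (3.5). For $k<n$ write $m=n-k$, $u_k=t(k)/\lambda$ and
$$u_k(y)=\frac{P_0\{p_i\le t(k)\mid Y=y\}}{P_0\{p_i\le\lambda\mid Y=y\}},$$
where $P_0$ refers to the density $f_0$.

The first step is the argument of [13], applied conditionally. Condition on $Y=y$ and on the set $B=\{i:p_i\le\lambda\}$, of size $m$. The statistics in $B$ are independent, and their truncated densities retain MLR in $\theta_i$. At a fixed threshold, $Q$ is nondecreasing in the true-null statistics and nonincreasing in the others. Its conditional mean is therefore at most its value when $\theta_i=\theta_{i0}$ throughout $B$. By symmetry, that value is $|B\cap J_0|\{1-(1-u_k(y))^m\}/m$. Hence
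$$E\{(K+1)Q\}\le\sum_{i\in J_0}E\Big[I(p_i\le\lambda)\,\frac{K+1}{M}\,\{1-(1-u_K(Y))^M\}\Big]. \tag{7.2}$$

On $\{p_i\le\lambda\}$, the count $K$ is a function of the other coordinates. So the $i$th term depends on $\theta_i$ only through $P\{p_i\le\lambda\mid Y\}$, and it is largest at $\theta_i=\theta_{i0}$. Fix $i$ and assume this value. Then $p_i$ is uniform and Lemma 1 applies to it.

By concavity,
$$1-(1-u_k(y))^m\le g_k+m(1-u_k)^{m-1}\{u_k(y)-u_k\}.$$
Also $E\{I(p_i\le\lambda,K=k)\,u_k(Y)\}=P\{p_i\le t(k),K=k\}$. Since $(k+1)g_k/m\le\alpha'/\lambda$, the $i$th term of (7.2) is at most $\alpha'+\sum_{k<n}h_kd_k$, where
$$h_k=(k+1)\,t(k)\,(1-u_k)^{m-1},\qquad d_k=P\{K=k\mid p_i\le t(k)\}-P\{K=k\mid p_i\le\lambda\}.$$

If $g_k=1$, then $d_k=0$. The indices with $g_k<1$ form a final segment $k_0\le k<n$, possibly empty. On this segment,
$$-\log(1-u_k)=\frac{-\log(1-g_k)}{g_k}\cdot\frac{\alpha'}{\lambda(k+1)},\qquad \frac{\alpha'}{h_k}=\frac1m\sum_{j=0}^{m-1}(1-u_k)^{-j}.$$
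The first formula shows that $u_k$ is nonincreasing in $k$. The second then shows that $h_k$ is nondecreasing.

For $j\ge k_0$, let $U=t(K)$ if $K\ge j$ and $U=\lambda$ otherwise. This is nonincreasing in $\mathbf p$, so Lemma 1 gives
$$\sum_{k=j}^{n-1}P\{K=k\mid p_i\le t(k)\}+P\{K<j\mid p_i\le\lambda\}\le1.$$
That is, $\sum_{k=j}^{n-1}d_k\le0$. Summation by parts gives $\sum h_kd_k\le0$, which proves (3.5).

For sharpness, take Example 2 with $n_0=n$ and $\lambda<w<\lambda+\alpha'$. In the first state $M/(K+1)\to\lambda/(w-\lambda)>\lambda/\alpha'$. So $g_K=1$ and $Q=1$ with probability tending to one, and $\liminf\mathrm{FDR}\ge w$. Let $w\uparrow\lambda+\alpha'=\alpha+\lambda(1-\alpha)$. $\square$

PROOF OF THEOREM 3. Truncate the critical values at 1, and let $T$ be the critical value at index $R$, with $T=0$ if $R=0$. The critical values are nonincreasing functions of $K$, so $T$ is nonincreasing in $\mathbf p$. Put
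$$a=\frac{(1-2\ell\pi)_+}{1-\ell\pi}\in[0,1].$$
By Lemma 1 it suffices to prove
$$Q\le\frac{\alpha}{n_0}\{a\,e(T)+(1-a)\,e(T\wedge\lambda)\}. \tag{7.3}$$

Off the adaptive event, $T\le\min(\lambda,\alpha R/n)$, so the right-hand side is at least $Q/\pi\ge Q$.

On the adaptive event we use only three facts:

- every $p_i\le\lambda$ is rejected;
- every rejected $p$-value is at most $T$;
- $\lambda\le T\le\alpha R/(n\hat\pi)$.

With $\kappa=K/n=\hat\pi(1-\ell\hat\pi)$, these facts and Lemma 2 give
$$\frac{\alpha\,e(T)}{n_0}\ge\frac{\hat\pi}{\pi}\,Q,\qquad\frac{\alpha\,e(\lambda)}{n_0}\ge\frac{\pi-\kappa}{\ell\pi^2}\,Q.$$
If $2\ell\pi\le1$, then $1-a=\ell\pi/(1-\ell\pi)$ and
$$a\,\frac{\hat\pi}\pi+(1-a)\,\frac{\pi-\kappa}{\ell\pi^2}=1+\frac{\ell(\hat\pi-\pi)^2}{\pi(1-\ell\pi)}\ge1.$$
If $2\ell\pi>1$, then $a=0$ and $x(1-\ell x)$ decreases on $[\pi,1]$. Hence $\kappa\le1-\ell\le\pi(1-\ell\pi)$, and $(\pi-\kappa)/(\ell\pi^2)\ge1$. In both cases (7.3) holds. $\square$

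PROOF OF THEOREM 4. (a) Suppose $R_0\ge1$. We have $\pi_j=\hat\pi$ for $j\le R_0$, so $c_1\le\dots\le c_{R_0}$. Also $p_{(R_0)}\le c_{R_0}$. Therefore $R\ge R_0$ and $T\ge T_0:=\alpha R_0/n$.

When $\mathbf p$ decreases, $\hat\pi$ cannot increase and $R_0$ cannot decrease, so no $c_j$ decreases. Hence both $T$ and $T_0$ are nonincreasing in $\mathbf p$. Off the adaptive event the procedure is BH$(\alpha)$, so that $T=T_0$ and $\alpha e(T)/n=Q$. Let $a$ be as in (7.3).

*Case $a\ge\pi$.* We claim that $Q\le(\alpha/n_0)\{a\,e(T)+(1-a)\,e(\lambda)\}$. Off the adaptive event, the first term alone is $aQ/\pi\ge Q$. On it, the three facts in the preceding proof hold, and the claim is (7.3). Lemma 1 finishes this case.

*Case $a<\pi$.* Put $\nu=1-\pi$ and $b=\nu(1-\ell\pi)/(\ell\pi)$. The condition $a<\pi$ implies $0\le b<1$. Define
$$W=\frac\alpha n\Big\{(1-b)\,e(T_0)+b\,e(T)+\frac\nu\pi\,e(\lambda)\Big\}.$$
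By Lemma 1, $E(W)\le\alpha\pi(1+\nu/\pi)=\alpha$. It remains to show $W\ge Q$, which is clear off the adaptive event.

On the adaptive event write $\rho=R/n$, $\rho_0=R_0/n$ and $z=\pi_R\in[\hat\pi,1]$. Then
$$1/\rho_0-1/\rho\le z,\qquad M/n\ge1-z+\ell z^2. \tag{7.4}$$
The first inequality is trivial if $R=R_0$. If $R>R_0$, then $z<1$ by the definition of $R_0$, and the inequality follows from the definition of $\pi_R$. The second holds because its right-hand side is convex in $z$, equals $M/n$ at $z=\hat\pi$, and equals $\ell\le M/n$ at $z=1$.

Let $n\xi$ be the number of false nulls rejected, so that $0\le\xi\le\nu$ and $Q=1-\xi/\rho$. All $p$-values at or below $T_0$, which is at least $\lambda$, are rejected, and $T\le\alpha\rho/z$. Therefore $W-Q\ge\Delta(\xi)$, where
$$\Delta(\xi)=(1-b)\Big(1-\frac\xi{\rho_0}\Big)+(bz-1)\Big(1-\frac\xi\rho\Big)+\frac{\nu}{\ell\pi}\,(1-z+\ell z^2-\xi).$$
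This function is affine in $\xi$, so it suffices to check the endpoints. Using $\nu/(\ell\pi)=b+\nu$, we find
$$\Delta(0)=\nu(1-z)+\frac{\nu z^2}{\pi}\ge0,$$
$$\Delta(\nu)=\nu\Big[\frac{(\pi-z)^2}\pi+(1-b)\Big(z-\frac1{\rho_0}+\frac1\rho\Big)+b(1-z)\Big(\frac1\rho-1\Big)\Big]\ge0,$$
the last step by (7.4). Hence $W\ge Q$.

(b) If $F(\lambda)<\ell$, then $\hat\pi=1$ with probability tending to one, and both procedures are BH$(\alpha)$. So let $F(\lambda)>\ell$. Then $\hat\pi\to x=\pi^*(1-F(\lambda))\in(\alpha,1)$.

Let $R^*$ be the number of rejections of BH$(\alpha/\hat\pi)$. If $n/R_0-n/R^*\le\hat\pi$, then $\pi_j=\hat\pi$ for $j\le R^*$, while $c_j<p_{(j)}$ for $j>R^*$. In that case $R=R^*$.

Put $G(t)=F(\alpha t)$. The concave functions $G(t)-t$ and $G(t)-xt$ are positive at $\ell$ and negative at $1/\alpha$, so each has exactly one zero in between. Consequently $R_0/n\to\rho_0$ and $R^*/n\to\rho$, where
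$$G(\rho_0)=\rho_0,\qquad G(\rho/x)=\rho,\qquad\ell<\rho_0\le\rho<1.$$
It suffices to show that $1/\rho_0-1/\rho<x$.

Let $u+vt$ be the line through $(\ell,G(\ell))$ and $(\rho_0,\rho_0)$. Then $v\ge0$ and $u+v\ell=1-x+\ell x^2$. If $v\ge x^2$, then $\rho_0\ge1-x+x^2\rho_0$. So $1/\rho_0\le1+x$, and the claim follows from $\rho<1$.

If $v<x^2$, then $u>1-x$. We have $1/\rho_0=(1-v)/u$, and concavity gives $\rho\le u+v\rho/x$. Thus
$$\frac1{\rho_0}-\frac1\rho\le\frac{v(1-x)}{xu}<x. \qquad\square$$

PROOF OF THEOREM 5. In all three parts the false-null $p$-values are $0$ and $n_0/n\to\pi$. A procedure that contains BH$(\gamma)$ then has a false discovery proportion at least that of BH$(\gamma)$.

(a) Suppose $\gamma>\alpha/\pi^*(\kappa)$. Choose $\pi$ slightly below $\pi^*(\kappa)$, so that $\alpha/\pi<\gamma$ and $\pi(1-\ell\pi)<\kappa$. Then choose $w\in(\alpha/\pi,\gamma)$ so close to $\alpha/\pi$ that $\pi(1-\lambda/w)<\kappa$. In the first state of Example 2, we have $p_{(n)}<\gamma$ and, with probability tending to one, $K\le\kappa n$. Everything is then rejected, so $\liminf\mathrm{FDR}\ge\pi w>\alpha$, a contradiction. If $\lambda\ge\alpha$ and $\gamma>\alpha$, take $\pi=1$ and $w$ slightly above $\alpha$.

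(b) For $x\in(\alpha,1)$ and $\eta<1$, both close to 1, put
$$\sigma=1-x+\ell x^2>\ell,\qquad s=x\sigma,\qquad\pi=\frac{1-\sigma}{1-s},\qquad(a_1,a_2,a_3)=\eta\,(\lambda,\ \alpha\sigma,\ \alpha/x).$$
Let $Y$ take the values $1,2,3$ with probabilities $a_1/s$, $a_3-a_1/s$ and $1-a_3$. Given $Y=y\in\{1,2\}$, the true-null $p$-values are i.i.d., equal to $a_y$ with probability $s$ and to $a_3$ otherwise. Given $Y=3$, they all equal 1.

Then $P\{p_i\le a_j\}=a_j$ for $j=1,2,3$. The law of $\mathbf p$ given $p_i\le t$ changes only at $t=a_2,a_3,1$, and each change is a stochastic increase:

- at $a_2$, the state $Y=2$ is mixed in;
- at $a_3$, the law of $Y$ is unchanged and $p_i$ may move up to $a_3$;
- at $1$, the state $Y=3$ is mixed in.

So Definition 1 holds.

Given $Y=y\in\{1,2\}$, the proportion of $p$-values at or below $a_y$ tends to $\sigma$. If $Y=1$, then $\alpha/\hat\pi\to\alpha/x>a_3$, so everything is rejected in the limit. If $Y=2$, then BH$(\alpha)$ rejects up to $a_2<\alpha\sigma$, and $Q$ is at least $\pi s/\sigma=\pi x$ in the limit. Hence
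$$\liminf\mathrm{FDR}\ge\pi\Big\{\frac{a_1}s+x\Big(a_3-\frac{a_1}s\Big)\Big\}=\eta\,\alpha\,\frac{1+\ell(1-x)/(x\sigma)}{1+\sigma(1-x)/(1-\sigma)}.$$
For $\eta$ near 1 this exceeds $\alpha$, provided $\ell(1-\sigma)>x\sigma^2$. That holds for $x$ near 1, because $\sigma\to\ell<1/2$.

(c) Fix $\pi\in(\alpha,1)$ and $w\in(0,\alpha/\pi)$, and put $s=\lambda/w$. With probability $w$, let the true-null $p$-values be i.i.d. from the mixture $s\,U(0,\lambda)+(1-s)\,U(\lambda,1)$. Otherwise let them be i.i.d. $U(\lambda,1)$. Each is uniform. Given $p_i=t$, the first state has probability 1 for $t\le\lambda$ and a constant probability for $t>\lambda$. So $\mathbf p$ is PRDS in the original sense.

In state $j$, the empirical c.d.f. on $[\lambda,1]$ tends to $1-\beta_j(1-t)$, where
$$\beta_1=\frac{\pi(1-s)}{1-\lambda},\qquad\beta_2=\frac\pi{1-\lambda},\qquad w\beta_1+(1-w)\beta_2=\pi.$$
For small $\lambda$ and $\gamma$ near $\alpha/\pi$, the false discovery proportion of BH$(\gamma)$ tends to $\Phi(\gamma,\beta_j)$, where
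$$\Phi(\gamma,\beta)=1-\frac{(1-\pi)(1-\gamma\beta)}{1-\beta}.$$
At $(\alpha/\pi,\pi)$ we have $\Phi=\alpha$ and $\partial\Phi/\partial\gamma=\pi$.

Use the tuning value $\lambda$ in state 1 and $\lambda^2$ in state 2. For small $\lambda$, the corresponding adaptive events hold with probability tending to one. Since $\pi^*(\kappa)=\kappa+\ell\kappa^2+O(\ell^2)$, the limiting levels are
$$\gamma_1=\frac\alpha\pi\Big\{1+\lambda\Big(\frac1w-\frac\pi\alpha\Big)\Big\}+O(\lambda^2),\qquad\gamma_2=\frac\alpha\pi+O(\lambda^2).$$
The first-order terms in $\beta_j-\pi$ cancel on averaging, so
$$\liminf\mathrm{FDR}\ge w\,\Phi(\gamma_1,\beta_1)+(1-w)\,\Phi(\gamma_2,\beta_2)=\alpha+\lambda(\alpha-w\pi)+O(\lambda^2).$$
This exceeds $\alpha$ for small $\lambda$. $\square$

**8. Concluding remarks.** Under positive dependence, estimating $n_0$ from the $p$-values above $\lambda$ costs at most $\lambda(1-\alpha)$ in FDR. For $\lambda<\alpha$, replacing the usual estimate by (4.1) in Procedure I or II removes this cost, and no larger level can be guaranteed.

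Several limits should be noted. The lower bounds are asymptotic in $n$, so small improvements for a fixed $n$ remain possible. Theorem 2 requires the structure of Example 1, whereas Theorems 1, 3 and 4(a) require only PRDS. The distribution in Theorem 5(b) satisfies Definition 1 but not the original condition of [3], and we have not settled that part under the original condition. All the other lower bounds hold under it. Finally, optimality here refers to what can be guaranteed from the count $K$. Theorem 5 applies to the procedures of [8, 12] as well, but we do not claim that Procedure II contains them on every data set.
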